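\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Teo}[Lem]{Theorem}

\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title{On the degree of plane curves with multiple points in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We deduce from B\'ezout's theorem, in every characteristic, that the degree
$d$ of a plane curve having multiplicity at least $m$ at $r$ general points
satisfies
$$
 d \;\geq\; m\,\sqrt{r-1} \;\geq\;
 m\,(r-1)\prod_{i=2}^{r-1}\left(1-\frac{i}{i^2+r-1}\right).
$$
This gives a short proof of a theorem of Ro\'e.
\end{abstract}

\section{Introduction}

Nagata \cite{nag} conjectured that a plane curve of degree $d$ with
multiplicity at least $m\geq 1$ at $r\geq 10$ general points has
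$d>m\sqrt r$, and he settled the case in which $r$ is a square. In 1998
Ro\'e \cite{roe} obtained, over any algebraically closed field, the bounds
\begin{gather}
 d \geq m\,(r-1)\prod_{i=2}^{r-1}\left(1-\frac{i}{i^2+r-1}\right),
   \label{first}\\
 d > m\left(\sqrt{r-1}-\frac{\pi}{8}\right), \label{second}
\end{gather}
the second one for $r\geq 10$. For (\ref{first}) he constructs varieties of
clusters of infinitely near points and alternates specialization with
unloading. He then derives (\ref{second}) by means of Parseval's identity.

Stronger bounds are available by three other routes. Harbourne \cite{har}
specializes just once, to infinitely near points along a smooth curve, and
finds a nef divisor on their blowing-up. Nagata's conjecture itself was
proved over $\mathbb{C}$ by OpenAI \cite{oai} in 2026, and proofs in all
characteristics have been given by Ito \cite{ito}, using Newton--Okounkov
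bodies, and by Matsumoto \cite{mat}, using formal theta series. The route
closest to ours is the oldest. For a reduced irreducible complex curve with
multiplicities $m_1,\dots,m_r$ at general points, Xu \cite{xu} proved
\begin{equation}\label{xu}
 d^2\geq \sum_i m_i^2-m_j \quad (\text{if } m_j>0),
 \qquad\qquad \sum_i m_i\leq \frac{r}{\sqrt{r-1}}\,d .
\end{equation}
The second inequality is linear, so it passes to reducible curves and gives
$d\geq m\sqrt{r-1}$ over $\mathbb{C}$. It rests on the first, which comes
from differentiating a family of curves, as in the work of Ein and
Lazarsfeld \cite{el}. That step uses characteristic zero. In characteristic
3, for instance, the curve $y^2=(x-t)^3$ moves with $t$ although the
$t$-derivative of its equation vanishes.

Here we prove
$$ d\geq m\,\sqrt{r-1} $$
for all $r\geq 2$ and in all characteristics, and we recover (\ref{first})
and (\ref{second}) from it. The bound is not new; our contribution is the
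proof. We keep Xu's plan but replace the deformation argument by a
substitution. If one of the points is translated off an irreducible curve
while the others stay fixed, the curve turns into a different one, and the
two can be intersected. This gives the first inequality of (\ref{xu}) with
$m_j^2$ in place of $m_j$, which is enough. No blowing-up, degeneration or
derivative is needed.

Some other ingredients are borrowed. Generic points and the reduction to
irreducible curves go back to Nagata \cite[\S4]{nag2}. Producing new curves
by \emph{permuting} general points is a familiar device (see
\cite[Remark 2.3]{hr}). Points of multiplicity zero are discarded as in the
extension of Xu's bound to complex surfaces by Syzdek and Szemberg
\cite[\S4]{ss}.

\section{Definitions}

A \emph{curve} of degree $d$ over an algebraically closed field is a nonzero
form $F(x,y,z)$ of degree $d$, taken up to scalars. It may be reducible or
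non-reduced, and we call it \emph{irreducible} when the form is irreducible.
Its \emph{multiplicity} $\mult_pF$ at a point $p=(u,v)$ of the chart $z=1$
is the least degree of a monomial occurring in $F(u+x,v+y,1)$. This number is
at most $d$, is positive exactly when $p$ lies on $F$, and is additive on
products. We use B\'ezout's theorem in the following form
\cite[\S5.3]{ful}: curves $F$ and $G$ with no common component satisfy
\begin{equation}\label{bezout}
 \deg F\cdot\deg G\;\geq\;\sum_p \mult_pF\cdot\mult_pG .
\end{equation}

Fix an algebraically closed field $k$ and integers $m\geq 1$, $r\geq 2$.
(For $r=1$ the bounds (\ref{first}) and (\ref{second}) are trivial.) We say
that \emph{there are curves of degree $d$ with multiplicity $m$ at $r$
general points} if the $r$-tuples of points at which some curve of degree $d$
has multiplicities at least $m$ form a Zariski dense subset of
$(\mathbb{P}^2_k)^r$. If this fails, no such curve exists for the $r$-tuples
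in a dense open set.

Let $u_1,v_1,\dots,u_r,v_r$ be indeterminates and let $K$ be an algebraic
closure of $k(u_1,v_1,\dots,u_r,v_r)$. The \emph{generic points} are the
points $p_i=(u_i,v_i)\in K^2$. The passage from general to generic points is
standard.

\begin{Lem}\label{generic}
If there are curves of degree $d$ with multiplicity $m$ at $r$ general
points, then some curve $F$ of degree $d$ over $K$ has $\mult_{p_i}F\geq m$
for all $i$.
\end{Lem}

\begin{proof}
The conditions $\mult_{p_i}F\geq m$ are homogeneous linear equations in the
$N=\binom{d+2}{2}$ coefficients of $F$, and their matrix has entries in
$k[u_1,v_1,\dots,u_r,v_r]$. By hypothesis, this matrix has rank less than $N$
when evaluated on a dense subset of $k^{2r}$. Hence every $N\times N$ minor is
the zero polynomial, and the equations have a nonzero solution over $K$.
\end{proof}

\section{Moving one point}

\begin{Lem}\label{move}
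Let $F$ be an irreducible curve of degree $d$ over $K$, and put
$m_i=\mult_{p_i}F$. If $m_j>0$, then
$$ d^2\geq\sum_{i\neq j}m_i^2 . $$
\end{Lem}

\begin{proof}
The polynomial $F(u_j+x,v_j+y,1)$ is nonzero and $k$ is infinite, so there
are $a,b\in k$ such that the point $q=(u_j+a,v_j+b)$ is not on $F$. The
substitution
$$ u_j\mapsto u_j+a,\qquad v_j\mapsto v_j+b, $$
with $k$ and the other indeterminates fixed, is an automorphism of the field
$k(u_1,v_1,\dots,u_r,v_r)$. Extend it to an automorphism $\sigma$ of the
algebraic closure $K$. Then $\sigma(p_j)=q$, and $\sigma(p_i)=p_i$ for
$i\neq j$.

Applying $\sigma$ to the coefficients of $F$ gives an irreducible curve $G$
of degree $d$. The same operation turns $F(u_i+x,v_i+y,1)$ into
$G(\sigma(u_i)+x,\sigma(v_i)+y,1)$, so $G$ has multiplicity $m_i$ at
$\sigma(p_i)$ for every $i$. In particular $q$ lies on $G$, because $m_j>0$.
Thus $F$ and $G$ are distinct irreducible curves. Both have multiplicity
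$m_i$ at $p_i$ for $i\neq j$, and (\ref{bezout}) gives the claim.
\end{proof}

\section{The bound}

\begin{Teo}\label{main}
Let $F$ be any curve of degree $d$ over $K$, and put $m_i=\mult_{p_i}F$. Then
\begin{equation}\label{linear}
 m_1+\dots+m_r\leq\frac{r}{\sqrt{r-1}}\,d .
\end{equation}
Consequently, if there are curves of degree $d$ with multiplicity $m$ at $r$
general points, then $d\geq m\sqrt{r-1}$.
\end{Teo}

\begin{proof}
Both sides of (\ref{linear}) are additive on products, so we may assume that
$F$ is irreducible. Let $s$ be the number of indices $i$ with $m_i>0$. If
$s\leq 1$, the left side is at most $d$ and we are done. If $s\geq 2$, let
$m_j$ be the least positive multiplicity. The minimality of $m_j$, the
Cauchy--Schwarz inequality for the other $s-1$ positive multiplicities, and
lemma \ref{move} give, in this order,
$$
 \sum_i m_i\;\leq\;\frac{s}{s-1}\sum_{i\neq j}m_i
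 \;\leq\;\frac{s}{\sqrt{s-1}}\Bigl(\sum_{i\neq j}m_i^2\Bigr)^{1/2}
 \;\leq\;\frac{s}{\sqrt{s-1}}\,d .
$$
Now $s/\sqrt{s-1}=t+1/t$ with $t=\sqrt{s-1}\geq 1$, so it increases with $s$.
As $s\leq r$, this proves (\ref{linear}).

For the curve supplied by lemma \ref{generic}, the left side of
(\ref{linear}) is at least $rm$, whence $d\geq m\sqrt{r-1}$.
\end{proof}

\section{A calculation}

It remains to check that $\sqrt{r-1}$ is at least the constant in
(\ref{first}). This is implicit in \cite[\S5]{roe}, from which we take the
shift of index used below.

\begin{Pro}\label{product}
Every integer $n\geq 1$ satisfies
$$ n\prod_{i=2}^{n}\left(1-\frac{i}{i^2+n}\right)\leq\sqrt n . $$
\end{Pro}

Theorem \ref{main} gives (\ref{second}) directly, since $m>0$, and together
with the case $n=r-1$ of the proposition it gives (\ref{first}). We have thus
recovered Ro\'e's theorem:

\begin{Cor}
Let $k$ be algebraically closed of any characteristic, $m\geq 1$ and
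$r\geq 2$. If there are curves of degree $d$ with multiplicity $m$ at $r$
general points of $\mathbb{P}^2_k$, then \eqref{first} and \eqref{second}
hold.
\end{Cor}

\begin{proof}[Proof of proposition \ref{product}]
Put $a_i=i^2-i+n$. Then $a_{i+1}=i^2+i+n$, so $a_ia_{i+1}\leq(i^2+n)^2$, and
$$
 \prod_{i=2}^{n}\left(1-\frac{i}{i^2+n}\right)^2
 =\prod_{i=2}^{n}\frac{a_i^2}{(i^2+n)^2}
 \leq\prod_{i=2}^{n}\frac{a_i}{a_{i+1}}
 =\frac{a_2}{a_{n+1}}=\frac{n+2}{n^2+2n}=\frac1n .
$$
Take square roots and multiply by $n$.
\end{proof}

\end{document}
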